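\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\conv}{\operatorname{conv}}

\title[Leading coefficients and convex sets]{Leading coefficients and the
structure of non-archimedean convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chernikov and Mennen classifying the
submodules of $K^d$ over the valuation ring of a spherically complete field $K$,
with arbitrary value group. The $d$ vectors of an adapted basis are chosen
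independently of one another, and a single comparison of leading coefficients
shows that they work. We also derive the breadth, fractional Helly and
B\'ar\'any theorems for convex sets over valued fields directly, with explicit
constants.
\end{abstract}

\maketitle

\section{Introduction}

In the non-archimedean convexity theory going back to Monna \cite{Mon}, a
non-empty convex subset of $K^d$ is a translate of a module over the valuation
ring $\cO$ of $K$. When $K$ is spherically complete, Kaplansky \cite{Kap} showed
that such a module is a direct sum of modules of rank one. Chernikov and Mennen
\cite[Theorem 3.6]{CMe} proved a finer statement, which also records how the
module sits relative to the standard valuation on $K^d$: it is determined by a
complete flag together with a decreasing sequence of upwards closed sets of
values. This is the main structural theorem of their paper, and their results on
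breadth, on the fractional Helly property and on points in many simplices are
derived from it.

The proof in \cite{CMe} is an induction on the dimension. It finds a line along
which the module is as large as possible, puts a valuation on the quotient by
that line, embeds the quotient back into $K^d$ preserving the valuation, and
lifts the flag obtained there. Our purpose is to show that none of these steps is
needed. Up to a scalar, every non-zero vector belongs to one of $d$ fixed convex
sets $U_1,\ldots,U_d$, according to the position of its leading coefficient.
\emph{Any} choice of one vector from each $U_j$ is an orthonormal basis. So it is
enough to choose in each $U_j$, separately, a vector along which the module
extends furthest. This notion of leading coefficient is borrowed from Gr\"obner
bases over valued fields \cite{CMa}.

The paper is arranged as follows. Section \ref{sec:prelim} fixes notation.
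Section \ref{sec:modules} contains the proof of the classification (Theorem
\ref{thm:main}), followed by its versions for convex sets (Corollary
\ref{cor:convex}) and for finitely generated modules (Remark \ref{rem:fg}). In
Section \ref{sec:comb}, which is independent of Section \ref{sec:modules}, we
prove the three combinatorial results mentioned above (Theorems
\ref{thm:breadth}, \ref{thm:frac} and \ref{thm:selection}). Section
\ref{sec:final} compares our argument with earlier ones. Nothing is assumed from
the cited papers, whose statements are numbered here as in their arXiv versions.

\section{Preliminaries on valued fields and convex sets}\label{sec:prelim}

\noindent\textbf{Notation.} We fix $d\geq 1$ and put $[n]:=\{1,\ldots,n\}$. Let
$K$ be a field with a surjective valuation
$\nu:K\to\Gamma_\infty=\Gamma\cup\{\infty\}$, where $\Gamma$ is any ordered
abelian group. Its valuation ring is $\cO$, with maximal ideal $\fm$. A bar
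denotes reduction modulo $\fm$, applied coordinatewise on $\cO^d$. For
$x=(x_1,\ldots,x_d)\in K^d$ we set $\nu(x):=\min_i\nu(x_i)$. \emph{Submodule}
always means $\cO$-submodule, and a \emph{chain} is a non-empty family of sets
linearly ordered by inclusion.

\begin{remark}\label{rem:rankone}
If $a,b\in K$ and $\nu(a)\leq\nu(b)$, then $b\in\cO a$. So for a submodule $I$ of
$K$, the set $\nu(I)$ is non-empty and upwards closed in $\Gamma_\infty$, and
$I=\nu^{-1}(\nu(I))$. In particular the submodules of $K$ form a chain.
\end{remark}

\begin{defn}
A subset of $K^d$ is \emph{convex} if it is closed under all combinations
$\sum_i\alpha_ix_i$ with $\alpha_i\in\cO$ and $\sum_i\alpha_i=1$. We write
$\conv(Y)$ for the least convex set containing $Y$.
\end{defn}

Convexity is preserved by intersections, and by images and preimages under affine
maps. Translates of submodules are convex. Conversely, if $C$ is convex and
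$y\in C$, then $C-y$ is a submodule: for $x,x'\in C$ and $\alpha,\beta\in\cO$,
the point $y+\alpha(x-y)+\beta(x'-y)$ is a convex combination of $x,x',y$.

A \emph{closed ball} in $K$ is a set $y+\cO a$ with $y\in K$ and $a\in K^\times$.
Any of its points can serve as $y$, so two closed balls that meet are comparable
under inclusion. The field $K$ is \emph{spherically complete} if every chain of
balls has a common point. We only use this for closed balls.

\section{Submodules of $K^d$ via leading coefficients}\label{sec:modules}

We need two lemmas. The first is the standard consequence of spherical
completeness. It appears, with essentially this proof, as \cite[Lemma 3.4]{CMe}.

\begin{lemma}\label{lem:chain}
If $K$ is spherically complete, then every chain $\mathcal{C}$ of non-empty
convex subsets of $K^d$ has a common point.
\end{lemma}

\begin{proof}
Let $d=1$ and suppose there is no common point. Given $B\in\mathcal{C}$, choose
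$x\in B$, then $B'\in\mathcal{C}$ with $x\notin B'$, and then $y\in B'$. We have
$B'\subseteq B$, so the closed ball $D_B:=y+\cO(x-y)$ lies in $B$ by convexity.
It contains $B'$, because the submodule $B'-y$ omits $x-y$ and is therefore
contained in $\cO(x-y)$. As each $D_B$ contains a member of $\mathcal{C}$, any
two of these balls meet. Hence they form a chain and have a common point. This
point lies in every $B$, a contradiction.

For $d>1$, the case $d=1$ gives $t\in K$ such that all the slices
$\{z\in K^{d-1}:(t,z)\in B\}$, $B\in\mathcal{C}$, are non-empty. They form a
chain of convex sets, so they have a common point by induction.
\end{proof}

\begin{defn}
For $j\in[d]$, let
\[
U_j:=\left\{(a_1,\ldots,a_d)\in\cO^d:\ \bar a_1=\ldots=\bar a_{j-1}=0,\
\bar a_j=1\right\}.
\]
The \emph{leading index} of a non-zero $c=(c_1,\ldots,c_d)\in K^d$ is the least
$j$ with $\nu(c_j)=\nu(c)$, and $c_j$ is its \emph{leading coefficient}.
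\end{defn}

Each $U_j$ is a translate of a submodule, hence convex, and its elements have
valuation $0$. The second lemma holds over every valued field.

\begin{lemma}\label{lem:lead}
Let $u_i\in U_i$ for $i\in[d]$. If $0\neq c\in K^d$ has leading index $j$, then
\[
c_1u_1+\ldots+c_du_d\in c_jU_j .
\]
Consequently $u_1,\ldots,u_d$ is a basis of $K^d$, and it is \emph{orthonormal}:
$\nu\left(\sum_ic_iu_i\right)=\min_i\nu(c_i)$ for all $c\in K^d$.
\end{lemma}

\begin{proof}
Dividing by $c_j$, we may assume that $c_j=1$, that $c_i\in\fm$ for $i<j$, and
that $c_i\in\cO$ for $i>j$. Then $\sum_ic_iu_i$ lies in $\cO^d$ and reduces to
$\bar u_j+\sum_{i>j}\bar c_i\bar u_i$. For $i>j$ the first $j$ coordinates of
$\bar u_i$ vanish, so the first $j$ coordinates of this reduction are
$0,\ldots,0,1$, as required. The formula for the valuation follows, since
elements of $c_jU_j$ have valuation $\nu(c_j)$, and it implies linear
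independence.
\end{proof}

Part (2) of the next theorem is \cite[Theorem 3.6]{CMe}.

\begin{theorem}\label{thm:main}
Let $K$ be spherically complete and let $C$ be a submodule of $K^d$.
\begin{enumerate}
\item There are vectors $u_j\in U_j$ and submodules $I_j$ of $K$, for $j\in[d]$,
such that $C=I_1u_1\oplus\ldots\oplus I_du_d$.
\item There are subspaces $\{0\}\subsetneq F_1\subsetneq\ldots\subsetneq F_d=K^d$
and non-empty upwards closed subsets $\Delta_1\supseteq\ldots\supseteq\Delta_d$
of $\Gamma_\infty$ such that
\[
C=\left\{v_1+\ldots+v_d:\ v_i\in F_i,\ \nu(v_i)\in\Delta_i\right\}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Fix $j\in[d]$. For $a\in K$ consider the convex set
$P_a:=\{u\in U_j:au\in C\}$, and let $I_j:=\{a\in K:P_a\neq\emptyset\}$. Note
that $0\in I_j$. If $\nu(a)\leq\nu(b)$, then $b\in\cO a$ and so
$P_a\subseteq P_b$. Thus the sets $P_a$ with $a\in I_j$ form a chain, and by
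Lemma \ref{lem:chain} they have a common point $u_j\in U_j$. For all $a\in K$ we
now have
\begin{equation}\label{eq:key}
C\cap aU_j\neq\emptyset\iff a\in I_j\iff au_j\in C .
\end{equation}
By the second equivalence, $I_j$ is a submodule and $I_ju_j\subseteq C$.

By Lemma \ref{lem:lead}, $u_1,\ldots,u_d$ is a basis. Given
$x=\sum_ic_iu_i\in C$, let $y$ be the sum of those terms $c_iu_i$ for which
$c_i\notin I_i$. The other terms lie in $C$, so $y\in C$. If $y\neq0$, then Lemma
\ref{lem:lead} gives $y\in c_jU_j$ for some $j$ with $c_j\notin I_j$,
contradicting \eqref{eq:key}. Hence $y=0$ and $x\in I_1u_1+\ldots+I_du_d$.

(2) Using Remark \ref{rem:rankone}, renumber the pairs $(u_i,I_i)$ so that
$I_1\supseteq\ldots\supseteq I_d$. The basis remains orthonormal. Let $F_i$ be
the span of $u_1,\ldots,u_i$ and let $\Delta_i:=\nu(I_i)$. Since $\Delta_i$ is
upwards closed and $I_i=\nu^{-1}(\Delta_i)$, orthonormality gives
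\[
\{v\in F_i:\nu(v)\in\Delta_i\}=I_iu_1+\ldots+I_iu_i .
\]
This module contains $I_iu_i$ and is contained in $C$. So the sum of these
modules over $i\in[d]$ equals $C$.
\end{proof}

Part (1) also yields \cite[Corollary 3.12]{CMe} at once.

\begin{cor}\label{cor:convex}
Let $K$ be spherically complete. A non-empty subset of $K^d$ is convex if and
only if it is an affine image of
$\nu^{-1}(\Delta_1)\times\ldots\times\nu^{-1}(\Delta_d)$ for some upwards closed
sets $\Delta_i\subseteq\Gamma_\infty$.
\end{cor}

\begin{proof}
Such images are convex. Conversely, let $C$ be convex and $y\in C$. By Theorem
\ref{thm:main}(1) for $C-y$, the map $c\mapsto y+\sum_ic_iu_i$ sends
$I_1\times\ldots\times I_d$ onto $C$.
\end{proof}

\begin{remark}\label{rem:fg}
For finitely generated $C$ over an arbitrary valued field, Gaussian elimination
replaces Lemma \ref{lem:chain}. Choose a non-zero generator $x$ of least
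valuation. With $j$ its leading index and $a_j:=x_j$, we have $x=a_ju_j$ for some
$u_j\in U_j$. Replace each other generator $y$ by $y-(y_j/x_j)x$, which does not
change the module since $y_j/x_j\in\cO$. Set $x$ aside and repeat until all
remaining generators are zero. No index occurs twice, as a cleared coordinate
stays zero. For an unused index $j$ take $a_j:=0$ and any $u_j\in U_j$. This
proves (1) with $I_j=\cO a_j$. Then (2) follows as before, with each $\Delta_i$
of the form $\{\gamma:\gamma\geq\gamma_i\}$, which is
\cite[Corollary 3.14]{CMe}.
\end{remark}

\section{Direct proofs of the combinatorial properties}\label{sec:comb}

In this section $K$ is an arbitrary valued field. Everything rests on the
following observation, whose second half is \cite[Proposition 2.8]{CMe}.

\begin{lemma}\label{lem:radon}
Among any $d+1$ vectors in $K^d$, one is an $\cO$-linear combination of the
others. Among any $d+2$ points in $K^d$, one is a convex combination of the
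others.
\end{lemma}

\begin{proof}
For the first statement, divide a non-trivial linear relation by a coefficient of
least valuation. For the second, apply the first to the vectors
$(x,1)\in K^{d+1}$, where $x$ runs over the given points.
\end{proof}

The next result is \cite[Theorem 4.3]{CMe}, obtained there from the
classification after passing to a spherical completion. We use instead the
familiar device of choosing one witness for each member of an irredundant family,
which is studied for general convexity spaces in \cite{CHJL}.

\begin{theorem}\label{thm:breadth}
If convex sets $C_1,\ldots,C_n\subseteq K^d$ have a common point, then at most
$d$ of them already have the same intersection.
\end{theorem}

\begin{proof}
After a translation every $C_i$ is a submodule. Discarding redundant sets, we may
choose $x_i\in\bigcap_{j\neq i}C_j\setminus C_i$ for each $i\in[n]$. If $n>d$,
then by Lemma \ref{lem:radon} some $x_i$ is an $\cO$-linear combination of
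vectors $x_j$ with $j\neq i$. These all lie in $C_i$, so $x_i\in C_i$, a
contradiction.
\end{proof}

The $d$ coordinate hyperplanes show that the bound is attained, so the convex
subsets of $K^d$ have breadth exactly $d$. We can now prove
\cite[Theorem 4.14]{CMe} without VC-theory. The count is the usual one from the
real case, see \cite[Theorem 2.42]{ADS}.

\begin{theorem}\label{thm:frac}
Let $X\subseteq K^d$, $0<\alpha\leq1$ and $n\geq d+1$, and let
$C_1,\ldots,C_n\subseteq K^d$ be convex. Suppose that
$X\cap\bigcap_{i\in S}C_i\neq\emptyset$ for at least $\alpha\binom{n}{d+1}$ sets
$S\subseteq[n]$ of size $d+1$. Then some point of $X$ lies in $C_i$ for at least
$\frac{\alpha}{d+1}n$ indices $i$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:breadth}, to each such $S$ we can assign a $d$-element set
$T\subseteq S$ with $\bigcap_{i\in T}C_i=\bigcap_{i\in S}C_i$. Some $T$ is
assigned to
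\[
m\geq\alpha\binom{n}{d+1}\Big/\binom{n}{d}=\frac{\alpha(n-d)}{d+1}>0
\]
sets $S$. Then $X\cap\bigcap_{i\in T}C_i$ is non-empty, and each of its points
lies in $C_i$ for at least $d+m\geq\frac{\alpha}{d+1}n$ indices $i$.
\end{proof}

For infinite $K$, tuples of size $d$ would not suffice. Indeed, among the
hyperplanes $x_1+tx_2+\ldots+t^{d-1}x_d=t^d$ with $t\in K$, any $d$ have a common
point and no $d+1$ do.

Finally, the analog of B\'ar\'any's theorem \cite[Theorem 4.16]{CMe} needs
neither the fractional Helly theorem nor Tverberg partitions.

\begin{theorem}\label{thm:selection}
Let $X\subseteq K^d$ have $n\geq d+1$ elements. Then some $a\in X$ lies in
$\conv(Y)$ for at least $\frac{1}{d+2}\binom{n}{d+1}$ sets $Y\subseteq X$ of size
$d+1$.
\end{theorem}

\begin{proof}
Count the pairs $(a,Y)$ with $Y\subseteq X$, $|Y|=d+1$ and $a\in X\cap\conv(Y)$.
There are $(d+1)\binom{n}{d+1}$ pairs with $a\in Y$. By Lemma \ref{lem:radon},
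every $(d+2)$-element subset of $X$ equals $Y\cup\{a\}$ for a pair with
$a\notin Y$. So the number of pairs is at least
\[
(d+1)\binom{n}{d+1}+\binom{n}{d+2}
=\left(d+1+\frac{n-d-1}{d+2}\right)\binom{n}{d+1}
\geq\frac{n}{d+2}\binom{n}{d+1}.
\]
Now average over the $n$ choices of $a$.
\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{Earlier decomposition theorems}
Besides \cite{Kap} and \cite{CMe}, the closest results come from the model theory
of valued fields. Vicar\'ia \cite[Theorem 2.49]{Vic} decomposes submodules of
$K^d$ over a maximal field by splitting off one coordinate at a time. Johnson
\cite[Theorem 1.6]{Joh} and Rideau-Kikuchi and Vicar\'ia
\cite[Proposition 3.3]{RKV} treat definable submodules. They attach a valuation
to the module and then use a separated basis for that valuation. These three
statements do not ask the basis to be orthonormal for the standard valuation on
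$K^d$, and this is the property that gives Theorem \ref{thm:main}(2).

In our proof orthonormality costs nothing, because it is forced by the sets $U_j$
before $C$ is considered. Of the three lemmas leading to
\cite[Theorem 3.6]{CMe}, only Lemma \ref{lem:chain} remains, and it contains the
only induction. The conclusion is also slightly more precise: the basis is
unitriangular modulo $\fm$ in the given order of the coordinates, and the modules
$I_j$ are read off from $C$ by \eqref{eq:key} without any choices.

\subsection{Gr\"obner bases and the Iwahori subgroup}
Selecting a leading term by least valuation, with ties broken by a fixed order,
is the convention of Chan and Maclagan \cite{CMa}. In that language,
\eqref{eq:key} says that the vectors $au_j$ with $a\in I_j$ account for all
leading terms of $C$, and the rest of the proof of Theorem \ref{thm:main}(1) is
the usual argument that a Gr\"obner basis generates. The matrices whose $j$th
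column lies in $U_j$ for every $j$ are those in $\mathrm{GL}_d(\cO)$ that are
lower unitriangular modulo $\fm$. So for lattices over a local field, Theorem
\ref{thm:main}(1) is a familiar form of the Bruhat decomposition of Iwahori and
Matsumoto \cite{IM}. The contribution here is the observation that these
classical ideas, combined with Lemma \ref{lem:chain}, handle arbitrary submodules
and arbitrary value groups.

\end{document}
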